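# Spectral Fluctuations and Periodic Orbits in a Three-Dimensional Pseudointegrable Billiard

Claude

*Autonomous unpublished manuscript*

## Introduction

Richens and Berry [1] expressed the level density of a rational polygon as a sum over families of periodic orbits. Berry [2] showed how such sums control the number variance, which grows linearly with the length of the energy window and then saturates. For integrable models this crossover was studied rigorously by Bleher and Lebowitz [3]. Parab [4] applied the method to the $\pi/3$-rhombus and to barrier billiards of the Hannay–McCraw type [5]. He classified their periodic orbits, obtained a quadratic growth law, and computed spectral measures in the diagonal approximation. The treatment of diffraction and the extension to polyhedra were left open.

Later work concentrated on the level compressibility $\chi$, the ratio of the number variance to its Poisson value in the linear range. It was computed for Veech triangles in [6]. For the even modes of the symmetric barrier billiard it is $1/2$, and other barrier positions have also been treated [7, 8]. Bogomolny recovered the value $1/2$ from an exact transfer operator [9]. These calculations are planar, and their quantum part is heuristic. Rigorous wave trace expansions are known for flat cone surfaces [10, 11]. Quadratic growth of periodic orbits in the plane is also well understood [12, 13]. Periodic orbits of polyhedra are studied in [14], but we know of no determination of $\chi$, or of an exact growth law, for a pseudointegrable polyhedron that is not a prism.

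We obtain both for a box containing a flat screen.

* The periodic orbit sum gives the smoothed level density to leading order. All diffraction is proved to be of lower order.
* If the screen is a polygon with one suitably irrational corner, and the squared sides of the box are rationally independent, the even modes have **$\chi=1/8$, whatever the shape of the screen**. This is proved for the true spectrum of a fixed billiard, on long smooth windows.
* For a triangular screen with rationally independent proportions, the number of families of length at most $l$ is asymptotic to an explicit multiple of **$l^4$**. For the empty box it is of order $l^3$.

The plan is as follows. Section 1 describes the billiard, and Section 2 proves the trace formula. Section 3 classifies the periodic orbits by sign, and Section 4 counts them. Section 5 gives the number variance. In Section 6 we list what remains open.

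## 1. The Billiard and its Periodic Orbits

Let $Q=(0,b)\times(0,c)$ and $\Omega=(0,a)\times Q$, so that $|\Omega|=abc$. The billiard is the box $(-a,a)\times Q$ with a screen $\{0\}\times D$. The Dirichlet condition holds on the walls and on the screen.

Put $\Gamma=2b\mathbb Z\times2c\mathbb Z$ and $\mathbb T=\mathbb R^2/\Gamma$. Let $\tilde D\subset\mathbb T$ be the union of the four mirror images of $D$. We assume that $\tilde D$ is the closure of an open set with Lipschitz boundary, and call $\partial\tilde D$ the *rim*.

The odd modes are those of the Dirichlet Laplacian $H_0$ on $\Omega$. The even modes belong to the operator $H$ of the form $\int_\Omega|\nabla u|^2$, where $u\in H^1(\Omega)$ vanishes on $\partial\Omega$ outside $\{0\}\times(Q\setminus D)$. We write $k_j^2$ for the eigenvalues of $H$.

Unfolded closed orbits in $\Omega$ are labelled by $v=(n,p)\in\mathbb Z\times\mathbb Z^2$. With $\tilde p=(2bp_1,2cp_2)$, their length is $\ell_v=(4a^2n^2+|\tilde p|^2)^{1/2}$. Let $m=1$ on $\tilde D$ and $m=-1$ elsewhere. Define the sign of an orbit and its mean by

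$$F_v(y)=\prod_{j=1}^{|n|}m(y+j\tilde p/n),\qquad A(v)=\frac1{|\mathbb T|}\int_{\mathbb T}F_v(y)\,dy,$$

with $A(0,p)=1$. The mean is unchanged by sign changes of the coordinates of $v$. Since $F_{gv}=F_v^{\,g}$,

$$A(gv)=1\quad(g\text{ even}),\qquad A(gv)=A(v)\quad(g\text{ odd}).\tag{1.1}$$

**Definition.** A vertex $z_0$ of a polygonal $\tilde D$ is a *free corner* if $z_0-z\notin\mathbb Q\Gamma$ for every other vertex $z$.

Almost every polygon inside $Q$ has a free corner. So does the rectangle $[0,\alpha b]\times[0,\beta c]$ for all irrational $\alpha,\beta\in(0,1)$.

## 2. Semi-classical Density of States

Throughout, $f\ne0$ is real and even, and $\hat f(t)=\int f(s)e^{ist}ds$ is smooth with compact support.

**Theorem 1.** *For every screen, as $\lambda\to\infty$,*

$$\sum_jf(k_j-\lambda)=\bar N_f(\lambda)+\frac{|\Omega|\lambda}{2\pi^2}\sum_{v\ne0}A(v)\hat f(\ell_v)\frac{\sin\lambda\ell_v}{\ell_v}+o(\lambda),\tag{2.1}$$

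*where*

$$\bar N_f(\lambda)=\Big(\frac{|\Omega|\lambda^2}{2\pi^2}+\frac{(2|Q\setminus D|-|\partial\Omega|)\lambda}{8\pi}\Big)\hat f(0).$$

For $H_0$, that is for $D=Q$ and $A\equiv1$, this is Poisson summation. We compare $H$ with $H_0$ by a scattering determinant, in the spirit of [9, 15].

### 2.1 An exact formula

Let $e_\xi$, $\xi\in\Gamma^*$, be the normalized exponentials on $\mathbb T$. For $\operatorname{Im}k>0$, let $\kappa$ be the Fourier multiplier $\sqrt{k^2-|\xi|^2}$ with $\operatorname{Im}\kappa>0$. Then $\operatorname{Im}\kappa\ge\operatorname{Im}k$. The values of $\kappa$ lie in one quadrant, so

$$|\langle\kappa w,w\rangle|\ge\|w\|_\kappa^2/\sqrt2,\qquad\|w\|_\kappa=\||\kappa|^{1/2}w\|_{L^2}.\tag{2.2}$$

Let $V=\{w\in H^{1/2}(\mathbb T):w=0\text{ on }\tilde D\}$. By the Lax–Milgram lemma there is a projection $J$ onto $V$, analytic in $k$, such that

$$\langle\kappa J\varphi,w\rangle=\langle\kappa\varphi,w\rangle\qquad(w\in V).$$

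Put $M=1-2J$ and $E=e^{2ia\kappa}$. In the norm $\|\cdot\|_\kappa$ we have $\|J\|\le\sqrt2$ and $\|M\|\le4$. Fix $\eta\ge1$ with $4e^{-2a\eta}\le1/2$. All $k$-integrals are taken along $\operatorname{Im}k=\eta$.

Functions on $Q$ correspond to functions on $\mathbb T$ that are odd in both coordinates. On this subspace the trace is $\operatorname{Tr}_Q=\frac14\sum_\gamma\det\gamma\,\operatorname{Tr}(\gamma\,\cdot)$, where $\gamma$ runs over the group generated by the two reflections. Let $e$ run over its orthonormal sine basis, labelled by $\xi$ with positive coordinates. Set

$$j_e=\int_{\mathbb T\setminus\tilde D}e^2,\qquad\Xi(k)=\sum_e\big(\langle Je,e\rangle-j_e\big)\frac k{\kappa(\xi)^2}.$$

Section 2.2 shows that this series converges absolutely and is $O(|k|)$.

**Lemma 1.** *With $g(k)=f(k-\lambda)+f(k+\lambda)$,*

$$\begin{aligned}\operatorname{Tr}g(\sqrt H)-\operatorname{Tr}g(\sqrt{H_0})={}&\frac12\sum_ej_e\,g(|\xi|)-\frac1{2\pi i}\int g\,\Xi\,dk\\&-\frac1{2\pi i}\sum_{n\ge1}\frac1n\int g'\operatorname{Tr}_Q\big[(ME)^n-E^n\big]dk.\end{aligned}\tag{2.3}$$

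*Only finitely many $n$ contribute, and their number is bounded independently of $\lambda$.*

*Proof.* Boundary data $w$ at $x=0$ extend to the Helmholtz solution $hw$, where $h(x)=\sin\kappa(a-x)/\sin\kappa a$. The Dirichlet-to-Neumann operator is

$$K=\kappa\cot\kappa a=K_0\big(1+2E(1-E)^{-1}\big),\qquad K_0=-i\kappa.$$

Let $G,G_0$ be the inverses of the forms $K,K_0$ restricted to $V$, so that $G_0K_0=J$. The form domain of $H$ is the sum of $H^1_0(\Omega)$ and the extensions of odd elements of $V$. This gives Krein's formula

$$(H-k^2)^{-1}-(H_0-k^2)^{-1}=hGh^t.$$

Also $2k\int_0^ah^2dx=-K'$, where the prime denotes $\partial_k$. Apply Cauchy's formula to the block of each $e$, and then sum. The left side of (2.3) becomes

$$-\frac1{2\pi i}\sum_e\int g\,\langle GK'e,e\rangle\,dk.$$

On $V$, the operator $G_0K=1+2JE(1-E)^{-1}$ differs from the identity by a trace class operator. Its determinant is $\det(1-ME)/\det(1-E)$. Differentiation gives

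$$\operatorname{Tr}_Q(GK'-G_0K_0')=\partial_k\log\frac{\det_Q(1-ME)}{\det_Q(1-E)}.$$

Integrating by parts and expanding the logarithm yields the last term of (2.3). The other two terms follow from

$$\langle G_0K_0'e,e\rangle=\langle Je,e\rangle\frac{k}{\kappa^2},\qquad-\frac1{2\pi i}\int\frac{g\,k}{\kappa^2}\,dk=\frac{g(|\xi|)}2.$$

Finally, $|\operatorname{Tr}_Q(ME)^n|\le C|k|^24^ne^{-(2n-1)a\operatorname{Im}k}$, and $g$ has exponential type. Moving the contour upwards removes all large $n$. ∎

### 2.2 Waves travelling along the screen

The term $\Xi$ contains the waves that graze the screen or run from rim to rim.

**Lemma 2.** *Let $\operatorname{Re}k\ge0$, $\operatorname{Im}k\ge1$ and $x=\big|k-|\xi|\big|$. Then $|\langle Je,e\rangle-j_e|\le Cx^{-1/4}$.*

*Proof.* We may take $x$ large. Put $r=x^{-1/2}$. Choose cutoffs $\psi_+$ and $\psi_-$, supported outside and inside $\tilde D$ respectively, with derivatives of order $i$ bounded by $O(r^{-i})$. We require $\psi_++\psi_-=1$ at distance more than $r$ from the rim.

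The function $w=Je_\xi-\psi_+e_\xi$ lies in $V$, and $\psi_-w=0$. Hence $\langle\kappa w,w\rangle=\langle\rho,w\rangle$, where

$$\rho=(\kappa-\kappa(\xi))\big((1-\psi_+)e_\xi\big)+\kappa(\xi)(1-\psi_+-\psi_-)e_\xi.$$

For $|\nu|\le x^{3/4}$ we have $\kappa(\xi+\nu)/\kappa(\xi)=1+O(x^{-1/4})$. For larger $\nu$, this ratio and its inverse are polynomially bounded in $x$ and $\nu$, while the Fourier coefficients of the cutoffs are $O((r|\nu|)^{-\infty})$. Moreover $\|1-\psi_+-\psi_-\|_{L^2}\le Cx^{-1/4}$. Therefore

$$\||\kappa|^{-1/2}\rho\|_{L^2}\le C|\kappa(\xi)|^{1/2}x^{-1/4}.$$

By (2.2), $\|w\|_\kappa$ obeys the same bound. Thus $\langle w,e_{\gamma\xi}\rangle=O(x^{-1/4})$ for each $\gamma$. Since $e$ is a combination of the four $e_{\gamma\xi}$, the lemma follows. ∎

A unit annulus of radius $t$ contains $O(1+t)$ frequencies. So $\Xi(k)=O(|k|)$, and the terms with $x>X$ contribute $O(|k|X^{-1/4})$. For $\operatorname{Re}k<0$ we use the symmetry $k\mapsto-\bar k$, which conjugates all our operators up to sign.

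**Lemma 3.** $\Xi(\lambda+i\eta)=o(\lambda)$.

*Proof.* Take a sequence with $\lambda=\operatorname{Re}k\to\infty$, $\xi/|\xi|\to\omega$ and $k-|\xi|\to z$, where $\operatorname{Im}z\ge1$. Write $Je_\xi=w_\lambda e_\xi$. The multipliers

$$a_\lambda(\nu)=(2\lambda)^{-1/2}\kappa(\xi+\nu)$$

converge pointwise to $a_\infty(\nu)=\sqrt{z-\omega\cdot\nu}$ and satisfy $C^{-1}\le|a_\lambda|\le C(1+|\nu|)$. We have $\langle a_\lambda(w_\lambda-1),\phi\rangle=0$ for $\phi\in V$.

By (2.2) and Fatou's lemma, every weak $L^2$ limit $w$ lies in

$$V_\omega=\{w:\ |a_\infty|^{1/2}w\in L^2,\ w=0\text{ on }\tilde D\}.$$

It satisfies $\langle a_\infty(w-1),\phi\rangle=0$ for smooth $\phi$ supported off $\tilde D$. Such $\phi$ are dense in $V_\omega$: use a partition of unity, translate each piece away from the Lipschitz rim, and mollify. Coercivity now shows that $w$ is unique and analytic in $z$.

For these $\phi$ we also have

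$$C^{-1}\|w_\lambda-\phi\|_{L^2}^2\le|\langle a_\lambda(1-\phi),w_\lambda-\phi\rangle|\longrightarrow|\langle a_\infty(w-\phi),w-\phi\rangle|.$$

Hence $w_\lambda\to w$ strongly in $L^2$.

Let $s(\omega,z)$ be the mean of $w$ minus $|Q\setminus D|/|Q|$. If $\omega$ is not along an axis, the Riemann–Lebesgue lemma gives $\langle Je,e\rangle-j_e\to s(\omega,z)$. By Lemma 2, $|s|\le C|z|^{-1/4}$.

By Poisson summation, the points $(\xi/|\xi|,\lambda-|\xi|)$, each with mass $1/\lambda$, converge vaguely to a multiple of $d\omega\,dt$. Together with the tail bound above, this gives

$$\frac{\Xi(\lambda+i\eta)}\lambda\longrightarrow\text{const}\int d\omega\int_{\mathbb R}\frac{s(\omega,t+i\eta)}{t+i\eta}\,dt.$$

The inner integral vanishes on closing the contour upwards. ∎

### 2.3 Waves that return to the screen

**Proposition 1.** *For fixed $n\ge1$ and $k=\lambda+i\eta$,*

$$\frac1n\operatorname{Tr}_Q(ME)^n=-\frac{i|\Omega|k}\pi\sum_{p\in\mathbb Z^2}A(n,p)\frac{e^{ik\ell_{(n,p)}}}{\ell_{(n,p)}^2}+O(\lambda^{9/10}).\tag{2.4}$$

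*Proof.* Put $R=\lambda^\delta$, with $\delta>0$ small. The sign $\lesssim$ allows a factor $O(R^C)$, with $C$ independent of $\delta$. *Negligible* means $O(\lambda^{-\infty})$, and $\approx$ means equality up to a negligible term.

**(a) Removing grazing waves.** Write $\zeta=\xi/\lambda$. Since $\operatorname{Re}\kappa\,\operatorname{Im}\kappa=\lambda\eta$, the part of $E$ where $1-|\zeta|^2\le2R^{-2}$ is negligible in trace norm. We may therefore replace $E$ by a smooth radial truncation $E_0$ supported in $1-|\zeta|^2\ge R^{-2}$.

The symbol of $E_0$ is $\exp(2ia\lambda\sqrt{1-|\zeta|^2})$ times an amplitude whose $i$-th derivatives in $\zeta$ are $O(R^{Ci})$. The classical displacement between visits to the plane $x=0$ is

$$d(\zeta)=2a\zeta/\sqrt{1-|\zeta|^2}.$$

On $Z=\{1-|\zeta|^2\ge R^{-2}/4\}$ we have $|d|\lesssim1$. The derivative of $d$ is symmetric, at least $2a$, and $\lesssim1$.

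**(b) Isolating the rim.** Put $r=\lambda^{-5/8}$, and let $m_r$ be $m$ mollified radially at scale $r$. Let $\Pi$ be a smooth frequency cutoff, equal to one on the support of $E_0$ and supported in $1-|\zeta|^2\ge R^{-2}/2$. Set

$$X=m_rE_0,\qquad B=\Pi(M-m_r)\Pi.$$

Then $\|B\|_{L^2\to L^2}\lesssim1$, and

$$\operatorname{Tr}\gamma(ME)^n\approx\operatorname{Tr}\gamma(X+BE_0)^n.$$

Let $1_t$ be the indicator of the $t$-neighbourhood of the rim. We claim that

$$B\approx1_{3r}B1_{3r}.\tag{2.5}$$

The kernels of $\Pi$ and $\kappa^{\pm1}\Pi$ are negligible, with their derivatives, beyond distance $r$. Let $u$ be supported at least $3r$ from the rim.

* If $u$ is supported in $\tilde D$, then $\kappa\Pi u$ annihilates $V$ up to a negligible error. So $J\Pi u\approx0$.
* If $u$ is supported outside $\tilde D$, then $\Pi u$ is negligibly far from $V$. So $J\Pi u\approx\Pi u$.

In both cases $M\Pi u\approx m_r\Pi u$. The same argument applies to the transpose, because $J^t=\kappa J\kappa^{-1}$. This proves (2.5).

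**(c) Wave packets.** Let $\phi_{y,\zeta}$ be the periodization of

$$y'\mapsto(\lambda/\pi)^{1/2}\exp\big(i\lambda\zeta\cdot(y'-y)-\lambda|y'-y|^2/2\big).$$

These packets resolve the identity with the measure $\lambda^2(2\pi)^{-2}dy\,d\zeta$. Those with $\zeta\notin Z$ are annihilated by $E_0$ and $E_0^*$, up to an integrably negligible error.

Suppose a function has its rescaled frequencies within $\rho$ of $\zeta\in Z$, where $R\lambda^{-1/2}\le\rho\le\lambda^{-1/4}$. Then $E_0$ translates its spatial support by $d(\zeta)$, with an error $\lesssim\rho$ and negligible tails. Indeed, the frequency-localized kernel has phase gradient $\lambda(y-d(\zeta'))$. Outside that range, each integration by parts in $\zeta'$ gains a power of $R$.

Multiplication by $m_r$ does not enlarge the spatial support. It enlarges the frequency radius by at most $R/(\lambda r)$, again up to negligible tails. Iterating, we find radii $\varepsilon=R^C\lambda^{-1/2}$ and $\varrho=R^C\lambda^{-3/8}$ with the following properties, for $s\le n$.

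1. $E_0^s\phi_{y,\zeta}$ is concentrated within $\varepsilon$ of $y+s\,d(\zeta)$.
2. If the points $y+j\,d(\zeta)$, $1\le j\le s$, are at least $2\varepsilon$ from the rim, then $X^s\phi_{y,\zeta}\approx\prod_{j=1}^sm(y+j\,d(\zeta))\,E_0^s\phi_{y,\zeta}$.
3. In every case, $X^n\phi_{y,\zeta}$ is concentrated within $\varrho$ of $(y+n\,d(\zeta),\zeta)$ in position and rescaled frequency.

With $E_0^*$ in place of $E_0$, the same holds with $-d$ in place of $d$.

**(d) Terms containing $B$.** Expand $(X+BE_0)^n$. By (2.5) and cyclicity, the trace of each term containing $B$ is $\lesssim$ the trace norm of some

$$W=1_{3r}E_0X^s1_{3r},\qquad0\le s<n.$$

Call $(y,\zeta)$ *bad* if $\zeta\in Z$ and $y+j\,d(\zeta)$ is within $3\varepsilon$ of the rim for some $1\le|j|\le n$. For each $y$, the bad $\zeta$ have measure $\lesssim\varepsilon$, by (a). Let $\mathcal O$ be the part of the resolution of the identity that comes from bad points. Then $0\le\mathcal O\le1$, and

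$$\|\mathcal O1_{3r}\|_{HS}^2\le\operatorname{Tr}(1_{3r}\mathcal O1_{3r})\lesssim\lambda^2\varepsilon r.$$

By properties 1 and 2, both $1_\varepsilon E_0X^s(1-\mathcal O)$ and $(1-\mathcal O)E_0X^s1_\varepsilon$ are negligible. Also $\mathcal O1_{3r}\approx1_\varepsilon\mathcal O1_{3r}$. Hence

$$W\approx(1_{3r}\mathcal O)\,E_0X^s1_\varepsilon\,(\mathcal O1_{3r}),\qquad\|W\|_{\rm tr}\lesssim\lambda^2\varepsilon r\lesssim\lambda^{7/8}.$$

**(e) The term $X^n$.** We integrate $\langle\gamma X^n\phi_{y,\zeta},\phi_{y,\zeta}\rangle$ over phase space and use property 3.

Suppose $\gamma$ reflects only the first coordinate. The integrand is negligible unless $\zeta_1$ is within $O(\varrho)$ of $0$, $2y_1+nd_1$ is within $O(\varrho)$ of $2b\mathbb Z$, and $nd_2$ is within $O(\varrho)$ of $2c\mathbb Z$. This set has measure $\lesssim\varrho^3$. The second reflection is similar, and $\gamma=-1$ gives $\varrho^4$. These traces are therefore $\lesssim\lambda^2\varrho^3\lesssim\lambda^{7/8}$.

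For $\gamma=1$, the vector $n\,d(\zeta)$ must be within $O(\varrho)$ of some $\tilde p\in\Gamma$. Such $\zeta$ have measure $\lesssim\varrho^2$. Outside a set of $y$ of measure $\lesssim\varrho$, property 2 turns the integrand into

$$F_{(n,p)}(y)\,\langle E_0^n\phi_{y,\zeta},\phi_{y,\zeta}\rangle.$$

The second factor does not depend on $y$. Unfold its periodization into a sum over $\Gamma$. Only the term $\tilde p$ matters here, and that term is negligible for all other $\zeta$. Its integral against $\lambda^2(2\pi)^{-2}d\zeta$ is the kernel of $E_0^n$ on $\mathbb R^2$ at $\tilde p$.

Up to a summably negligible error, this is the kernel of $E^n$. With $\ell=(t^2+|\tilde p|^2)^{1/2}$, that kernel equals

$$-2\,\partial_t\frac{e^{ik\ell}}{4\pi\ell}\Big|_{t=2na}=\frac{na}{\pi\ell^2}\Big(\frac1\ell-ik\Big)e^{ik\ell}.$$

Integration in $y$ gives the factor $4bc\,A(n,p)$, and the projection on odd functions gives $1/4$. The terms with $1/\ell$ sum to $O(1)$, and all other errors are $\lesssim\lambda^{7/8}$. Taking $\delta$ small proves (2.4). ∎

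### 2.4 Summing over the periodic orbits

*Proof of Theorem 1.* We have $j_e\to|Q\setminus D|/|Q|$ when both coordinates of $\xi$ tend to infinity. So the first term of (2.3) is

$$|Q\setminus D|\,\lambda\hat f(0)/4\pi+o(\lambda).$$

The second term is $o(\lambda)$, by Lemma 3 and dominated convergence.

The symmetry $k\mapsto-\bar k$ turns the last term into

$$-\frac1\pi\operatorname{Im}\sum_n\frac1n\int f'(k-\lambda)\operatorname{Tr}_Q[(ME)^n-E^n]\,dk.$$

Insert (2.4), for $D$ and for the full screen $Q$, and use

$$\int f'(k-\lambda)\,ke^{ik\ell}dk=-i\ell\lambda e^{i\lambda\ell}\hat f(\ell)+O(1).$$

The result is

$$\frac{|\Omega|\lambda}{\pi^2}\sum_{n\ge1,\,p}(A(v)-1)\hat f(\ell_v)\frac{\sin\lambda\ell_v}{\ell_v}+o(\lambda).$$

Adding the Poisson formula for $H_0$ gives (2.1). ∎

## 3. Classification of Periodic Orbits by Sign

In the plane, a primitive direction carries a bounded number of families, and their signs need not cancel. In three dimensions a free corner forces cancellation.

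**Theorem 2.** *If the screen is a polygon with a free corner, then*

$$\sum_{|v|\le N,\ v\notin2\mathbb Z^3}|A(v)|=o(N^3).$$

The proof combines repeated differencing, as in van der Corput's method and [16], with a finite form of the essential value argument for cocycles with separated discontinuities [17, 18, 19].

Rescale so that $\mathbb T=\mathbb R^2/\mathbb Z^2$. A primitive $v=(q,p)$ with $q\ge1$ defines the lattice

$$L=\mathbb Z^2+\mathbb Z\,p/q,$$

of covolume $1/q$. Probabilities and means refer to a uniformly chosen $p$ of order $q$ in $(\mathbb Z/q)^2$.

It suffices to show that the mean of $|A(q,p)|$ tends to zero as $q\to\infty$. Indeed, each residue class has $O(N^2/q^2)$ representatives in the ball, so the primitive vectors then contribute $o(N^3)$. Odd multiples follow from (1.1) and the convergence of $\sum g^{-3}$.

### 3.1 Lattice points in small boxes

**Lemma 4.** *Fix $z\in\mathbb T$, either zero or not rational. Uniformly for convex sets $\mathcal B$ within $q^{-1/3}$ of $z$, the probability that $L$ contains a non-zero point of $\mathcal B$ is at most $q|\mathcal B|+o(1)$.*

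*Proof.* Let $J_2(d)$ be the number of points of order $d$ in $\mathbb T$. By symmetry, such a point lies in $L$ with probability $\varphi(d)/J_2(d)\le1/d$ if $d\mid q$, and never otherwise.

Distinct points of order at most $q^{1/10}$ are at least $q^{-1/5}$ apart, so at most one lies within $q^{-1/3}$ of $z$. If $z=0$, it is zero. Otherwise its order tends to infinity, and it contributes $o(1)$.

By Möbius inversion, $\mathcal B$ contains $J_2(d)|\mathcal B|+O(q^{o(1)}(1+dq^{-1/3}))$ points of order $d\mid q$. The divisors $d>q^{1/10}$ therefore contribute at most $\sum_{d\mid q}\varphi(d)|\mathcal B|+o(1)=q|\mathcal B|+o(1)$. ∎

### 3.2 Reduction to two edge directions

For $\Phi:\mathbb T\to\mathbb Z/2$, put

$$F_\Phi(y)=(-1)^{\sum_{x\in L/\mathbb Z^2}\Phi(y+x)},\qquad\Delta_w\Phi=\Phi+\Phi(\cdot+w).$$

Then $F_\Phi$ is $L$-periodic, and

$$F_{\Delta_w\Phi}=F_\Phi\,F_\Phi(\cdot+w),\qquad\|F_\Phi-1\|_1\le2q\,|\operatorname{supp}\Phi|.\tag{3.1}$$

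Let $u_1,\dots,u_s$ be the distinct edge directions, with $u_1,u_2$ those at the free corner $z_0$. Normalize so that $|\det(u_1,u_2)|=1$. Boxes will be written in the coordinates $u_1,u_2$.

Let $t_3,\dots,t_s$ be independent, each a difference of two independent uniform variables on $[0,q^{-1/2}]$. Set

$$\Phi=\Delta_{t_3u_3}\cdots\Delta_{t_su_s}1_{\tilde D},\qquad F=F_\Phi.$$

Averaging along each $u_i$ in turn and applying Cauchy–Schwarz gives

$$|A(v)|^{2^{s-2}}\le\operatorname{mean}_t\Big|\int F\Big|.\tag{3.2}$$

Let $\mathcal P(x,t)$ be the parallelogram spanned by $xu_1$ and $tu_2$. For small $x,t$,

$$\Delta_{xu_1}\Delta_{tu_2}\Phi=\sum_{z\in\mathcal Z}1_{z-\mathcal P(x,t)}+\Psi,\qquad|\operatorname{supp}\Psi|\le Cq^{-1/2}|t|.\tag{3.3}$$

Here $\mathcal Z$ lists the points $z'-\sum_{i\in I}t_iu_i$, where $z'$ is an endpoint of an edge parallel to $u_1$ and $I\subset\{3,\dots,s\}$.

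To see (3.3), note that $\Delta_{tu_2}1_{\tilde D}$ is the sum modulo 2 of the strips swept out by the edges. Edges parallel to $u_2$ sweep out nothing. For an edge parallel to $u_1$, the operator $\Delta_{xu_1}$ leaves only the two ends of its strip. For an edge parallel to $u_i$ with $i\ge3$, the operator $\Delta_{t_iu_i}$ leaves an area $O(|t_it|)$. All the differences commute, and each at most doubles an area.

### 3.3 Cancellation at a free corner

Fix a small $\theta>0$. Constants $C$ do not depend on $\theta$, and $o(1)$ refers to $q\to\infty$ with $\theta$ fixed. For $0\le j\le\lceil\theta^{-6}\rceil$ put

$$Y_j=q^{-3/5}\theta^{-8j},\qquad F_j(y)=\frac1{Y_j}\int_0^{Y_j}F(y+tu_2)\,dt,\qquad\delta_j=\|F_j-F_{j+1}\|_2.$$

The Fourier multiplier of $F_j-F_{j+1}$ at frequency $\nu$ is bounded by

$$C\min\big(1,\ Y_{j+1}|\nu\cdot u_2|,\ (Y_j|\nu\cdot u_2|)^{-1}\big).$$

The squares of these bounds have a bounded sum over $j$. By Parseval's identity,

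$$\sum_j\delta_j^2\le C.\tag{3.4}$$

Fix $j$, and put $Y=\theta^{-4}Y_j$, $X=1/(qY)$ and $\tau=\theta Y$. Thus $Y\ll q^{-1/2}\ll X\ll q^{-1/3}$. Call $j$ *good* if the following conditions hold.

* $L$ has no non-zero point in $[-\theta X,\theta X]\times[-Y,Y]$ or in $[-X,X]\times[-\tau,\tau]$.
* $L$ misses $z-z_0+[-X,X]\times[-\tau,\tau]$ for every entry $z\in\mathcal Z$ other than the one with $z'=z_0$, $I=\emptyset$.

Each box has area $4\theta/q$, and Lemma 4 applies to each because $z_0$ is free. The zero point needs separate attention when $z'=z_0$ and $I\ne\emptyset$. It lies in the box with probability $O(\tau q^{1/2})=o(1)$ over $t$, since no $u_i$ with $i\ge3$ is parallel to $u_1$. So $j$ fails to be good with probability at most $C\theta+o(1)$.

Suppose $j$ is good. Minkowski's theorem gives a primitive vector $-xu_1+x'u_2\in L$ with

$$\theta X<|x|\le X,\qquad|x'|\le Y.$$

By periodicity,

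$$\sigma:=F\cdot F(\cdot+x'u_2)=F_{\Delta_{xu_1}\Phi}.$$

Equations (3.1) and (3.3) give $\|\sigma(\cdot+tu_2)-\sigma\|_1\le C|t|/Y$ for $|t|\le Y$. Hence

$$\|F_j(\cdot+x'u_2)-\sigma F_j\|_1\le C\theta^4.$$

On the other hand, pointwise,

$$|F_{j+1}(y+tu_2)-F_{j+1}(y)|\le2\theta^4|t|/Y.\tag{3.5}$$

Combining these two bounds, we get

$$\|(\sigma-1)F_{j+1}\|_1\le2\delta_j+C\theta^4.\tag{3.6}$$

Now let $U=z_0-\mathcal P(x,\tau)+L$. For $y\in U$, goodness implies that $y+L$ meets the parallelograms of (3.3), taken with $t=\tau$, exactly once. Therefore

$$\sigma(y)\,\sigma(y+\tau u_2)=-1$$

on $U$, outside a set of measure $O(q^{1/2}\tau)=o(1)$. At such a point $\sigma=-1$ at either $y$ or $y+\tau u_2$. By (3.5) and (3.6),

$$\int_U|F_{j+1}|\le2\delta_j+C\theta^4+o(1).$$

The lattice $L$ lies on lines parallel to $-xu_1+x'u_2$. Their spacing in the direction $u_2$ is $1/(q|x|)\le Y/\theta$. Along each line, consecutive lattice points differ by $|x|$ in the first coordinate and by at most $Y$ in the second. So the translates $U+i\tau u_2$, with integers $|i|\le3\theta^{-2}$, cover $\mathbb T$. Using (3.5) once more,

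$$\Big|\int F\Big|\le\|F_{j+1}\|_1\le C\theta^{-2}\delta_j+C\theta+o(1).$$

Average over $j<\lceil\theta^{-6}\rceil$, over $p$ and over $t$. By (3.4), the average of $\delta_j$ is at most $C\theta^3$. Thus the mean of $|\int F|$ is at most $C\theta+o(1)$. Since $\theta$ is arbitrary, (3.2) proves Theorem 2. ∎

## 4. Growth Rate of Periodic Orbits

A *family* is a maximal connected set of parallel, oriented, primitive periodic orbits of the full billiard that avoid the rim. Orbits are continued through the right-angled edges of the box by unfolding. Let $\mathcal F(l)$ count the families of length at most $l$.

**Theorem 3.** *Let $D$ be the triangle with vertices $(0,0)$, $(\alpha b,0)$ and $(0,\beta c)$. Suppose that $0<\alpha,\beta<1$ and that $1,1/\alpha,1/\beta$ are rationally independent. Then*

$$\mathcal F(l)\sim\frac{33\,\pi\,\alpha\beta}{4096\,\zeta(3)\,a^2bc}\;l^4.$$

*Proof.* Take a primitive $v=(q,p)$ with positive coordinates. In the rescaled torus, $\tilde D$ is a rhombus whose edges lie on the lines $y_1/\alpha\pm y_2/\beta=\pm\frac12$. The rim divides the cross-section $\mathbb R^2/L$ into cells. Let $C_\pm$ be the number of cells on which $F_v=\pm1$.

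An orbit changes sides of the box each time it passes through the opening. So a positive cell gives two mirror-image families of length $\ell_v$, and a negative cell gives one family of length $2\ell_v$.

By rational independence, $y_1/\alpha\pm y_2/\beta$ is never an integer for a non-zero rational vector $y$. The image of the rim is therefore a connected curve with four corners and some number $W$ of transverse double points. There are no overlaps, and no corner lies on another edge.

Choose a flat metric in which the two edge directions are perpendicular. Each double point supplies two right angles to positive cells and two to negative cells. By Gauss–Bonnet, the total Euler characteristic of the cells of either sign is $W/2+O(1)$. Since the curve is connected, all cells but at most one are discs, and the exceptional cell has Euler characteristic at least $-1$. Hence

$$C_\pm=W/2+O(1).$$

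Crossings of two non-parallel edges $e,e'$ correspond to points of $L$ in the parallelogram $e-e'$, of area $\alpha\beta/2$. There are four such pairs, and always $W=O(q)$. For each fixed non-zero $h\in\mathbb Z^2$, the probability that $h\cdot p\equiv0\pmod q$ tends to zero. Weyl's criterion then gives $W=2\alpha\beta q+o(q)$ outside a set of $v$ of density zero.

Directions with a zero coordinate contribute $O(l^3)$ families. For primitive $v$ with positive coordinates,

$$\sum_{\ell_v\le l}q\sim\frac1{\zeta(3)}\cdot\frac1{8abc}\cdot\frac1{2a}\cdot\frac{\pi l^4}{16}.$$

Multiplying by $\alpha\beta(2+2^{-4})$ gives the result. ∎

## 5. The Number Variance

We count even levels in a smooth window of width $1/T$:

$$N_T(\lambda)=\sum_jf\big(T(k_j-\lambda)\big).$$

Let $\bar N_T$ be its Weyl part, as in Theorem 1. Independent levels of the same mean density would have, to leading order, the variance

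$$P_T(\lambda)=\frac{|\Omega|\lambda^2}{2\pi^2T}\int f^2.$$

The normalized number variance is

$$\chi(T)=\lim_{\lambda_0\to\infty}\frac1{\lambda_0}\int_{\lambda_0}^{2\lambda_0}\frac{(N_T-\bar N_T)^2}{P_T}\,d\lambda.$$

**Theorem 4.** *Let $a^2,b^2,c^2$ be rationally independent. For every screen and every $T>0$, the limit exists and equals*

$$\chi(T)=\frac{|\Omega|}{4\pi^2T\int f^2}\sum_{v\ne0}\nu(v)A(v)^2\,\frac{\hat f(\ell_v/T)^2}{\ell_v^2},\tag{5.1}$$

*where $\nu(v)=2^{\#\{i:\,v_i\ne0\}}$. Always $\liminf_{T\to\infty}\chi(T)\ge1/8$. If the screen is a polygon with a free corner, then*

$$\boxed{\ \lim_{T\to\infty}\chi(T)=\frac18.\ }$$

*Proof.* Apply Theorem 1 to $f(T\,\cdot)$. Up to $o(1)$, the function $(N_T-\bar N_T)/\lambda$ is a finite trigonometric sum. Two lengths $\ell_v$ coincide only when the vectors differ by signs of coordinates. The cross terms between different lengths average to zero, which gives (5.1).

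Vectors with a zero coordinate contribute $O(T^{-1}\log T)$. For all others $\nu=8$. If $A^2$ is replaced by one, the sum in (5.1) is asymptotic to

$$\frac8{8|\Omega|}\int_{\mathbb R^3}\frac{\hat f(|x|/T)^2}{|x|^2}\,dx=\frac{4\pi^2T}{|\Omega|}\int f^2,$$

so that $\chi(T)\to1$, the Poisson value.

By (1.1), $A=1$ on the sublattice $2\mathbb Z^3$, of index eight. This sublattice contributes $1/8+o(1)$, which proves the lower bound. With a free corner, Theorem 2 and partial summation show that all other vectors contribute $o(1)$. ∎

**Corollary.** *Under the same hypotheses, including the free corner, the complete spectrum of the billiard has compressibility $11/16$ in the same sense.*

*Proof.* Adding the odd modes replaces $A$ by $1+A$ and doubles $P_T$. The limit is therefore $\frac12\left(\frac18\cdot4+\frac78\cdot1\right)$. ∎

Some hypothesis on the screen is needed. The strip $D=[0,\alpha b]\times[0,c]$, with $\alpha$ irrational, has no corner. Put $g=\gcd(n,p_1)$. Then $A=1$ when $g$ is even, and $|A|=|1-2\{\alpha n/g\}|$ when $g$ is odd. Equidistribution turns (5.1) into $\frac14+\frac34\cdot\frac13=\frac12$, the known planar value [7, 8].

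## 6. Conclusions

For the barrier billiard in three dimensions, the periodic orbit formula and the diagonal sum are exact in the high-energy limit at fixed $T$. A primitive direction typically splits into many families, which raises the growth exponent to four. With a free corner their signs cancel, and only even repetitions survive. These make up one eighth of all lattice vectors, which explains why $\chi$ does not depend on the shape of the screen.

The order of limits matters. We let $\lambda\to\infty$ first and $T\to\infty$ afterwards, so a window contains of the order of $\lambda^2/T$ levels. This is the linear range just below saturation. The following questions remain open.

1. Does the value $1/8$ persist for sharp windows, or for windows containing far fewer levels? Our results say nothing about nearest-neighbour spacings.
2. Is $\chi=1/8$ for a screen with a curved rim? Formula (5.1) and the lower bound hold, but the differencing of Section 3 needs straight edges.
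3. What are the growth law and the compressibility of a general polycube, where signs are replaced by permutations?

## References

1. P. J. Richens and M. V. Berry, Physica D 2 (1981) 495.
2. M. V. Berry, Proc. R. Soc. Lond. A 400 (1985) 229.
3. P. M. Bleher and J. L. Lebowitz, Ann. Inst. H. Poincaré Probab. Statist. 31 (1995) 27.
4. H. D. Parab, *Semiclassical study of statistical measures of spectral fluctuations in some pseudointegrable billiards*, thesis, University of Mumbai (1999), arXiv:nlin/0503037.
5. J. H. Hannay and R. J. McCraw, J. Phys. A 23 (1990) 887.
6. E. Bogomolny, O. Giraud and C. Schmit, Commun. Math. Phys. 222 (2001) 327.
7. J. Wiersig, *Spectral properties of quantized barrier billiards*, arXiv:nlin/0111029.
8. O. Giraud, *Periodic orbits and semiclassical form factor in barrier billiards*, arXiv:nlin/0503067.
9. E. Bogomolny, arXiv:2107.03364, arXiv:2202.11184 and arXiv:2504.18834.
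10. L. Hillairet, J. Funct. Anal. 226 (2005) 48.
11. G. A. Ford, A. Hassell and L. Hillairet, arXiv:1505.01043.
12. H. Masur, Ergodic Theory Dynam. Systems 10 (1990) 151.
13. A. Eskin, H. Masur and M. Schmoll, Duke Math. J. 118 (2003) 427.
14. N. Bedaride, *Periodic billiard trajectories in polyhedra*, arXiv:1104.1051.
15. E. Doron and U. Smilansky, Nonlinearity 5 (1992) 1055.
16. W. T. Gowers, Geom. Funct. Anal. 11 (2001) 465.
17. K. Schmidt, *Cocycles of Ergodic Transformation Groups*, Macmillan of India (1977).
18. J.-P. Conze and E. Gutkin, arXiv:1008.0136.
19. N. Chevallier and J.-P. Conze, arXiv:2501.15905.
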